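# Range of factorization of the joint free energy distribution in the random directed polymer problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean free energy $\bar F$ and the free energy difference $F'$ of two configurations of a $(1+1)$-dimensional directed polymer of length $L$ whose endpoints lie $2u$ apart. A replica calculation shows that these variables decouple in the far-left tail of $\bar F$, and it has been suggested that they do so for all values of $\bar F$. We determine, without replicas, how far the decoupling extends. For both free and fixed initial conditions, we prove that it holds in the body of the distribution and in the right tail, as long as $\bar F$ exceeds its typical value by $o(L^{1/2})$. We also prove that it breaks down on the scale $L^{1/2}$, where the effective replica number is negative and of order one.

---

An elastic line in a random potential is the basic model of pinning, and its free energy is the height in Kardar–Parisi–Zhang (KPZ) growth [1]. In the plane, the free energy raises a longitudinal question, about its value, and a transverse one, about its variation with the endpoint. The longitudinal fluctuations are of order $L^{1/3}$ [2]. Their right tail, which is the lower tail of the KPZ height, is cubic in the exponent for deviations up to order $L$ [3–6]. The transverse variations become Brownian as $L\to\infty$ [7–10]. Dotsenko, Ioffe, Geshkenbein, Korshunov, and Blatter [11] connected the two questions by showing that the joint distribution factorizes at large negative free energies, and they suggested that this may persist throughout. Later work gave a replica formula for the two-point distribution [12] and described the profile conditioned on the left tail [13,14]. For the right tail, optimal fluctuations have been studied [3,15], but we know of no result on the local law of the profile in a long polymer.

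Here, we find where the factorization ends. It survives in the right tail far beyond the typical scale $L^{1/3}$, up to deviations $o(L^{1/2})$, and it fails at deviations of order $L^{1/2}$. The suggestion of Ref. [11] is thus correct up to this scale and false on it. In the following, we first define the model and recall the replica result. We then state our results and derive them, by controlling the disorder near the endpoint under the conditioning. The straightness argument is modeled on that of Newman [16], and the comparison of increments on that of Cator and Pimentel [17].

We consider a string $y(x)$, $-L\le x\le0$, at temperature $T$, with energy

$$H=\int_{-L}^0dx\,\Big\{\frac c2(\partial_xy)^2+V(x,y)\Big\},\tag{1}$$

where $V$ is Gaussian white noise of strength $U_0$. We measure $x$ in units of $L_c=T^5/cU_0^2$, $y$ in units of $T^3/cU_0$, and energies in units of $T$. This removes all parameters. Let $K_\ell(y,z)$ be the partition function of the segment from $(-\ell,z)$ to $(0,y)$, with the self-energy dropped. It is the Green's function of the stochastic heat equation with noise $\xi=-V$, and its mean is $g_\ell(y-z)$, the Gaussian density of variance $\ell$.

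A free start, as in Ref. [11], corresponds to $Z(y)=\int K_L(y,z)\,dz$, and a fixed start to $Z(y)=K_L(y,0)$. We treat both together and use the centered free energies

$$F(y)=-\ln\frac{Z(y)}{\mathbb EZ(y)}-\frac L{24},\qquad \varphi_\ell(y,z)=-\ln\frac{K_\ell(y,z)}{g_\ell(y-z)}-\frac\ell{24}.\tag{2}$$

The variables of interest are $\bar F=[F(u)+F(-u)]/2$ and $F'=F(u)-F(-u)$.

The replica analysis [11] keeps the ground state of $N=n+m$ attractive bosons. For a free start, integers $n,m\ge1$, and large $L$, it gives

$$\mathbb E\,Z^n(u)Z^m(-u)\simeq2^{N-1}e^{N(N^2-1)L/24}\,e^{-unm}.\tag{3}$$

This is a function of $n+m$ times a function of $n-m$. The second factor corresponds to the Gaussian law $P_u$ of variance $2u$ for $F'$. Positive integers $N$ probe only the far-left tail of $\bar F$. The body requires $N\to0$ and the right tail requires $N<0$, where Eq. (3) has no justification.

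We work directly with probabilities. Let

$$S(f)=\mathbb P(\bar F\ge f),\qquad \nu(f)=-\partial_f\ln S(f),$$

with the derivative taken from the right. A replica weight $e^{-N\bar F}$ balances the decay of $S$ at $f$ when $N=-\nu(f)$. We write $\mathbb P_f$ and $\mathbb E_f$ for conditioning on $\bar F\ge f$, and measure the lack of factorization by

$$\Delta_{L,u}(f)=\mathbb E_f\,d\big(\mathbb P(F'\in\cdot\,|\,\bar F),\,P_u\big).\tag{4}$$

Here $d$ is the largest difference between the averages of a test function that is bounded by 1 and has Lipschitz constant at most 1. Thus $\Delta$ compares $P_u$ with the law of $F'$ at given $\bar F$, averaged over the values of $\bar F$ beyond $f$.

Our first result is that, for every $u>0$ and $f_L\ge0$,

$$\lim_{L\to\infty}\ \sup_{f\le f_L}\Delta_{L,u}(f)=0\qquad\text{if } f_L/L^{1/2}\to0.\tag{5}$$

The same holds with $F'$ replaced by the whole profile $F(y)-F(0)$ on a bounded interval, and $P_u$ by the law of two-sided Brownian motion. Our second result is that

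$$\liminf_{L\to\infty}\Delta_{L,u}(\sigma L^{1/2})>0\tag{6}$$

for every $\sigma>0$ when $u\ge u_0(\sigma)$, and for every $u>0$ when $\sigma\ge\sigma_0(u)$. Hence *the factorization holds up to $f_L$ for all $u$ if and only if $f_L=o(L^{1/2})$.*

The derivation uses three groups of known facts. Below, $a$ and $C$ are positive constants that may change from line to line, and $L$ is large.

(i) The kernel $K$ is positive and continuous. It composes by convolution, and segments on disjoint $x$-intervals are independent. As a function of either argument, $\varphi_\ell(y,z)$ is a stationary process whose law does not depend on the other argument. For $y<y'$, the ratio $K_\ell(y',z)/K_\ell(y,z)$ increases with $z$, so polymers are stochastically ordered by their endpoints [2,18]. It follows that $F(y)$ is stationary for both initial conditions.

(ii) For $\ell\ge1$ and $s\ge0$,

$$\mathbb P(\varphi_\ell\le-s)\le Ce^{-as^{3/2}/\ell^{1/2}},\tag{7}$$

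$$ae^{-Cs^3/\ell}\le\mathbb P(\varphi_\ell\ge s)\le Ce^{-a\min\{s^3/\ell,\;s^{5/2}/\ell^{1/2}\}}.\tag{8}$$

Equation (7) also holds for $F(y)$, with $\ell=L$ (Theorems 1.4 and 1.11 of Ref. [5]). The lower bound in Eq. (8) is from Theorem 1.1 of Ref. [4], and the upper bound from Corollary 2.2 of Ref. [6]. Our normalization differs from theirs by $O(\ln\ell)$, which the constants absorb.

(iii) As $\ell\to\infty$, the process $\varphi_\ell(y,0)-\varphi_\ell(0,0)$ converges in law, locally uniformly, to standard two-sided Brownian motion [8].

Integrating Eq. (8) gives, for $\lambda\ge0$,

$$\ln\mathbb Ee^{\lambda\varphi_\ell}\le C\big(1+\lambda^{3/2}\ell^{1/2}+\lambda^{5/3}\ell^{1/3}\big).\tag{9}$$

By Jensen's inequality, the same bound holds for any average $G$ of variables $\varphi_\ell(y,z)$ against a probability measure independent of them. It also holds for $F(y)$ and $\bar F$, which are bounded above by such averages with $\ell=L$. Taking $\lambda$ to be a small multiple of $s^2/\ell$, we obtain for all these variables

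$$\mathbb P(G\ge s)\le Ce^{-as^3/\ell},\qquad0\le s\le\ell.\tag{10}$$

We also need monotonicity and convexity in the disorder. Divide a large box into cells of area $\alpha$, and let $\xi_i$ be the integral of $\xi$ over cell $i$. Given the $\xi_i$, the conditional mean of a partition function is a positive mixture over paths of

$$\exp\sum_i\big(\tau_i\xi_i/\alpha-\tau_i^2/2\alpha\big),$$

where $\tau_i\ge0$ is the length of the path's stay in cell $i$. This follows by averaging the kernels of the chaos expansion over cells, cf. Ref. [19]. Under refinement and growth of the box, these conditional means converge by the martingale theorem. Every free energy that we use is therefore a limit of decreasing concave functions of independent Gaussian variables.

Two consequences pass to the limit. The Harris inequality [20] gives, for any two such free energies,

$$\mathbb P(G_1\ge s_1,G_2\ge s_2)\ge\mathbb P(G_1\ge s_1)\,\mathbb P(G_2\ge s_2).\tag{11}$$

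Prékopa's theorem [21] shows that $\ln S$ is concave. Hence $\nu$ is nondecreasing and

$$S(f+w)\le S(f)e^{-\nu(f)w}\qquad\text{for all real }w.\tag{12}$$

The concavity also holds when the disorder on $[-\ell,0]$ is frozen, since we may apply the same approximation to the remaining disorder.

We begin by relating $\nu$ to $f$. We claim that, with constants independent of $u\ge0$,

$$ae^{-Cf^3/L}\le S(f)\le Ce^{-af^3/L},\qquad0\le f\le aL.\tag{13}$$

The upper bound is Eq. (10). By Eq. (11), $S(f)\ge\mathbb P(F(0)\ge f)^2$, so Eq. (8) gives the lower bound for a fixed start.

For a free start, monotonicity allows us to assume $f\ge CL^{1/3}$. Split $Z(0)$ into the contributions of starting points with $|z|\le R$ and $|z|>R$, where $R^2=4Lf$. Let $F_{\rm in}$ and $F_{\rm out}$ be their free energies, centered like $F(0)$. For $z>R$ we have $g_L(z)\le e^{-2f}g_L(z-R)$. By stationarity, the outer part is therefore at most $e^{-2f}$ times a sum of two copies of $Z(0)$. Equation (7) then gives $\mathbb P(F_{\rm out}\ge f+\ln2)\ge1/2$.

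For the inner part, prolong the polymer backwards by a length $\varepsilon L$ and pin its new starting point at 0. Keeping only $|z|\le R$ at $x=-L$ and using Jensen's inequality, we find

$$\varphi_{(1+\varepsilon)L}\le F_{\rm in}+2f/\varepsilon+G.$$

Here $G$ is the average of $\varphi_{\varepsilon L}$ for the new segment, against the probability measure proportional to $K_L(0,z)\,dz$ on $[-R,R]$. Put $s=4f/\varepsilon$. For $s\le\varepsilon L$, Eqs. (8) and (10) give

$$\mathbb P(F_{\rm in}\ge2f)\ge ae^{-8Cs^3/L}-Ce^{-as^3/\varepsilon L}.$$

We fix $\varepsilon$ so small that the second term is at most half of the first whenever $s^3/L$ is large. Combining the inner and outer events by Eq. (11) proves Eq. (13).

By concavity, $\nu(f)$ lies between the slopes of the chords of $-\ln S$ on $[0,f]$ and $[f,2f]$. Therefore

$$af^2/L\le\nu(f)\le Cf^2/L,\qquad CL^{1/3}\le f\le aL.\tag{14}$$

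We will also use this in the variable $v=-\ln S(f)$: for each $\kappa>0$, the ratio $\nu/(L^{-1/3}v^{2/3})$ lies between two positive constants depending on $\kappa$, for $\kappa\le v\le L$. For large $v$, this follows from Eqs. (13) and (14). For bounded $v$, the upper bound follows from the monotonicity of $\nu$. The lower bound follows by drawing a chord from a point $-C_\kappa L^{1/3}$ at which, by Eq. (7), $v\le\kappa/2$.

Next, we show that the conditioning has a limited effect on the disorder near the endpoint. In this step and the next, $\bar F$ may be the mean of $F$ at any two points, possibly equal. We assume $0<\nu=\nu(f)\le\nu_*$, and constants may depend on $\nu_*$. (If $\nu=0$, Eq. (12) gives $S(f)=1$, and there is no conditioning.)

For $1\le\ell\le L$, let $\zeta$ denote the disorder on $[-\ell,0]$ and $\mathcal O$ the remaining disorder. Define $\bar F_0$ like $\bar F$, with $Z$ replaced by $\mathbb E[Z|\mathcal O]$, and put $\eta=\bar F-\bar F_0$. Each ratio $Z/\mathbb E[Z|\mathcal O]$ is an average of $K_\ell/g_\ell$ against a probability measure determined by $\mathcal O$. The Jensen and Cauchy–Schwarz inequalities thus give, for $\lambda\ge0$,

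$$\mathbb E[e^{-\eta}|\mathcal O]\le1,\qquad\mathbb E[e^{\lambda\eta}|\mathcal O]\le M_\ell(\lambda)\equiv e^{\lambda\ell/24}\,\mathbb Ee^{\lambda\varphi_\ell}.$$

By the first bound, $\eta\ge-w$ with conditional probability at least $1-e^{-w}$. Together with Eq. (12), this yields, for $w>0$ and real $s$,

$$(1-e^{-w})\,\mathbb P(\bar F_0\ge f+s)\le S(f)e^{\nu(w-s)}.\tag{15}$$

Now let $A$ be an event with $\mathbb P(A|\mathcal O)\le\varepsilon$, and define $s_0$ by $e^{4\nu s_0}=M_\ell(4\nu)$. The Cauchy–Schwarz and Markov inequalities give

$$\mathbb P(A,\bar F\ge f\,|\,\mathcal O)\le\varepsilon^{1/2}\min\{1,e^{2\nu(\bar F_0-f+s_0)}\}.$$

The mean of the minimum equals $\int_0^\infty2\nu e^{-2\nu s}\,\mathbb P(\bar F_0\ge f-s_0-s)\,ds$. We bound it by Eq. (15) with $w=\ln2$ and use Eq. (9), to arrive at

$$\mathbb P_f(A)\le2^{2+\nu}M_\ell(4\nu)^{1/4}\varepsilon^{1/2}\le e^{C\ell}\varepsilon^{1/2}.\tag{16}$$

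For small $\nu$ we can say more. If $A$ depends only on $\zeta$, it is independent of $\bar F_0$. Splitting according to whether $\eta\le w$, and using Eqs. (15) and (16), we get

$$\mathbb P_f(A)\le\mathbb P(A)\frac{e^{2\nu w}}{1-e^{-w}}+e^{C\ell}\big[M_\ell(1)e^{-w}\big]^{1/2}.$$

Choosing $w=\nu^{-1/2}$ and applying this also to the complement of $A$ gives

$$\sup_{A\in\sigma(\zeta)}|\mathbb P_f(A)-\mathbb P(A)|\to0\qquad\text{as }\nu(f)\to0,\tag{17}$$

uniformly in $L$, in $f$, and in bounded ranges of $\ell$.

We now prove that the conditioned polymer stays nearly straight. Let $G$ be a free energy that depends only on $\zeta$ and obeys Eqs. (7) and (10). By Eq. (11), the conditioning does not make low values of $G$ more likely. High values $G>\ell^{3/4}/8$ have unconditioned probability at most $Ce^{-a\ell^{5/4}}$, which outweighs the factor $e^{C\ell}$ in Eq. (16). Hence

$$\mathbb P_f\big(|G|>\ell^{3/4}/8\big)\le Ce^{-a\ell^{5/8}}.\tag{18}$$

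Fix $R\ge0$ and consider the polymer ending at $R$. For $\ell_j=2^{-j}L\ge1$, set

$$\theta_0=L^{-1/8},\qquad\theta_{j+1}=\theta_j+\ell_j^{-1/8},\qquad z_j=R+\theta_j\ell_j.$$

Summing the geometric series gives $\theta_j\le13\ell_j^{-1/8}$. Let $q_j$ be the thermal probability that $y(-\ell_j)>z_j$. By the Markov property and the ordering of polymers, $q_{j+1}\le q_j+r_j$. Here $r_j$ is the thermal probability that the polymer from $(-\ell_j,z_j)$ to $(0,R)$ has its midpoint above $z_{j+1}$.

The point $z_{j+1}$ lies a distance $D=\ell_j^{7/8}/2$ above the midpoint of the straight line. Thus

$$r_j=\frac{\int_D^\infty g_{\ell_j/4}(w)Y(w)\,dw}{\int g_{\ell_j/4}(w)Y(w)\,dw}\le e^{-2D^2/\ell_j}\,\frac{\int g_{\ell_j/4}(w-D)Y(w)\,dw}{\int g_{\ell_j/4}(w)Y(w)\,dw},\tag{19}$$

where $Y(w)$ is the product of the normalized kernels $K/g$ of the two halves. Without conditioning, $Y$ is stationary. Both integrals in the last fraction therefore have the law of $K_{\ell_j}/g_{\ell_j}$, and Eq. (18) applies to their free energies. Since $2D^2/\ell_j=\ell_j^{3/4}/2$, we find $r_j\le\exp(-\ell_j^{3/4}/4)$ outside an event of $\mathbb P_f$-probability at most $C\exp(-a\ell_j^{5/8})$.

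For a fixed start, $q_0=0$. For a free start, the same argument applies to $q_0$, with the kernel $g_L$, the shift $D=L^{7/8}$, and two copies of $Z(R)$. We sum over $j$ and repeat the argument for the endpoint $-R$ and downward excursions.

The result is the following. Let $\ell$ be one of the $\ell_j$, and put $b=R+13\ell^{7/8}$. With $\mathbb P_f$-probability at least $1-Ce^{-a\ell^{5/8}}$, every polymer ending in $[-R,R]$ has thermal probability at most $q=Ce^{-\ell^{3/4}/4}$ of lying outside $[-b,b]$ at $x=-\ell$.

This confinement controls the free energy differences. Write $\Phi_z(y)=-\ln K_\ell(y,z)$, and let $-R\le y<y'\le R$. The ratio $Z(y')/Z(y)$ is the thermal average of $K_\ell(y',z)/K_\ell(y,z)$ for the polymer ending at $y$. The averaged function increases with $z$, so the ratio is at least $1-q$ times its value at $z=-b$. We treat $Z(y)/Z(y')$ in the same way. On the confinement event, and for $q\le1/2$, we obtain

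$$\Phi_b(y')-\Phi_b(y)-2q\le\ln\frac{Z(y)}{Z(y')}\le\Phi_{-b}(y')-\Phi_{-b}(y)+2q.\tag{20}$$

We turn to the proof of Eq. (5). Take $R\ge u$, fix a large $\ell_*$, and choose $\ell=\ell_j\in[\ell_*,2\ell_*)$. By Eq. (14) and monotonicity, $\nu(f)\to0$ uniformly for $f\le f_L$. On $[-R,R]$, let

$$X(y)=F(y)-F(0),\qquad X_\ell(y)=\Phi_b(y)-\Phi_b(0).$$

The function $\Phi_{-b}-\Phi_b$ is nondecreasing. Its total increase $\Gamma$ over $[-R,R]$ depends only on $\zeta$, and by stationarity its unconditioned mean is $4Rb/\ell$. Equation (20) gives

$$\|X-X_\ell\|_\infty\le\Gamma+2q+R^2/2L,$$

where the last term accounts for the normalization in Eq. (2). Since $b/\ell\to0$ as $\ell_*\to\infty$, Eq. (17) shows that $\mathbb E_f\min\{1,\|X-X_\ell\|_\infty\}$ vanishes when first $L\to\infty$ and then $\ell_*\to\infty$, uniformly for $f\le f_L$. Moreover, $X_\ell$ is a function of $\zeta$, and by facts (i) and (iii) its unconditioned law tends to that of Brownian motion.

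It remains to show that fixing the value of $\bar F$ does not bias $\zeta$. Let $\delta_L(f)$ be the $\mathbb E_f$-average of the total variation distance between $\mathbb P(\zeta\in\cdot\,|\bar F)$ and the unconditioned law of $\zeta$. Put $S_\zeta(s)=\mathbb P(\bar F\ge s|\zeta)$, and let $p=-S'$ and $p_\zeta=-S_\zeta'$ be the corresponding densities. Then $\delta_L(f)$ is the $\mathbb E_f$-average of the function $\mathbb E_\zeta(1-p_\zeta/p)_+$, evaluated at $\bar F$.

Label the values of $\bar F$ by $v=-\ln S$, and let $v_0=-\ln S(f)$. Under $\mathbb P_f$, the variable $v-v_0$ is exponential with mean one. We discard the values outside $[v_0+\kappa,v_0+1/\kappa]$, at a cost of at most $\kappa+e^{-1/\kappa}$. Take $0<\varepsilon<\kappa/2<1/2$, and let $f_1<f_2$ correspond to $v-\varepsilon$ and $v$.

By Eq. (13), $v_0=o(L^{1/2})$, so $\nu(f_1)$ and $\nu(f_2)$ tend to zero uniformly. The ratio $S_\zeta(f_i)/S(f_i)$ is the density of $\zeta$ under $\mathbb P_{f_i}$. By Eq. (17), both ratios lie within $\varepsilon^2$ of 1, outside a set of $\zeta$ of vanishing probability. Outside this set, concavity of $\ln S_\zeta$ and the inequality $\varepsilon/(f_2-f_1)\ge\nu(f_1)$ give

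$$p_\zeta(f_2)\ge S_\zeta(f_2)\,\frac{\ln[S_\zeta(f_1)/S_\zeta(f_2)]}{f_2-f_1}\ge(1-4\varepsilon)\frac{\nu(f_1)}{\nu(f_2)}\,p(f_2).\tag{21}$$

Regard $\nu$ as a function of $v$. Its monotonicity and the estimate below Eq. (14) imply

$$\int_{v_0+\kappa}^{v_0+1/\kappa}\ln\frac{\nu(v)}{\nu(v-\varepsilon)}\,dv\le\varepsilon\ln\frac{\nu(v_0+1/\kappa)}{\nu(v_0+\kappa/2)}\le C_\kappa\varepsilon.$$

Using $1-t\le\ln(1/t)$, we conclude that

$$\limsup_{L\to\infty}\ \sup_{f\le f_L}\delta_L(f)\le\kappa+e^{-1/\kappa}+(4+C_\kappa)\varepsilon.$$

The right side vanishes as $\varepsilon\to0$ and then $\kappa\to0$. The triangle inequality now gives Eq. (5) for the profile $X$, and hence for $F'=X(u)-X(-u)$.

Next, we prove the breakdown, Eq. (6). Let $S_0(s)=\mathbb P(F(y)\ge s)$. The larger of $F(\pm u)$ equals $\bar F+|F'|/2$, so

$$\mathbb P_f(|F'|\ge r)\le2S_0(f+r/2)/S(f).\tag{22}$$

The test function $\min\{1,(|F'|-r)_+\}$ in Eq. (4) gives

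$$\Delta_{L,u}(f)\ge P_u(|F'|\ge r+1)-\mathbb P_f(|F'|\ge r).\tag{23}$$

It therefore suffices to find an $r$ for which the bound (22) falls below the Gaussian tail, uniformly in large $L$. Throughout, $f=\sigma L^{1/2}$, so that $a\sigma^2\le\nu(f)\le C\sigma^2$.

First let $\sigma$ be arbitrary and $u$ large. Condition on $F(-u)\ge f+30u^{6/7}$. By Eq. (14) with $u=0$, the logarithmic slope of $S_0$ at this level is bounded by a constant $\nu_*(\sigma)$ once $L$ is large. We may therefore use Eqs. (18) and (20) for this conditioning, with $R=u$ and $\ell\in[u^{8/7},2u^{8/7})$. For large $u$, they give, with conditional probability at least $1/2$,

$$F'\ge-\frac{2ub}\ell+\varphi_\ell(u,b)-\varphi_\ell(-u,b)-1\ge-\frac{2ub}\ell-\frac{\ell^{3/4}}4-1\ge-30u^{6/7}.$$

On this event $\bar F\ge f+15u^{6/7}$. Hence $S_0(f+30u^{6/7})\le2S(f+15u^{6/7})$, and Eqs. (12) and (22) yield

$$\mathbb P_f(|F'|\ge60u^{6/7})\le4\exp(-a\sigma^2u^{6/7}).\tag{24}$$

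The Gaussian probability in Eq. (23) is at least $a\exp(-Cu^{5/7})$, which is larger for $u\ge u_0(\sigma)$. This proves the first case of Eq. (6).

Now let $u>0$ be arbitrary and $\nu=\nu(f)\ge1$. We compare the lengths $L$ and $L+1$, writing $W_L=Z/\mathbb EZ$ for length $L$. Rescaling to unit length turns the length into a disorder variance proportional to $L^{1/2}$. The stronger disorder is the sum of the weaker one and an independent noise. We can thus couple the two systems so that $W_L(0)$ is a conditional mean of $W_{L+1}(0)$. Markov's inequality then gives

$$S_0(s)\le2\,\mathbb P(F_{L+1}(0)\ge s-1).\tag{25}$$

Alternatively, we can append a unit segment at the end of the polymer:

$$W_{L+1}(0)=\int g_\theta(y)\,\frac{K_1(0,y)}{g_1(y)}\,W_L(y)\,dy.$$

Here $K_1$ is independent of $W_L$, and $\theta=1$ for a free start or $\theta=L/(L+1)$ for a fixed one. We keep only $y\in\pm u+[0,1]$ and apply Jensen's inequality, obtaining

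$$F_{L+1}(0)\le G+\chi,\qquad G=\int_0^1\frac{F(z+u)+F(z-u)}2\,dz.\tag{26}$$

The variable $\chi$ is an average of $\varphi_1$ plus a constant depending on $u$. It is independent of $G$, and by Eq. (9), $\ln\mathbb Ee^{\lambda\chi}\le C_u\lambda^{5/3}$ for $\lambda\ge1$.

Since $G$ is an average of copies of $\bar F$, convexity and Eq. (12) give, for every real $s$,

$$\mathbb P(G\ge s+1)\le\mathbb E(\bar F-s)_+\le S(f)e^{-\nu(s-f)}.$$

We combine this with Eqs. (25) and (26), average over $\chi$, and enlarge $C_u$. Equation (22) becomes

$$\mathbb P_f(|F'|\ge r)\le2\exp\big(C_u\nu^{5/3}-\nu r/2\big).\tag{27}$$

Take $r$ to be a sufficiently large $u$-dependent multiple of $\sigma^{4/3}$. The right side is then at most $2\exp(-a_u\sigma^{10/3})$, while the Gaussian probability in Eq. (23) is at least $a_u\exp(-C_u\sigma^{8/3})$. The latter is larger for $\sigma\ge\sigma_0(u)$, which completes the proof of Eq. (6).

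The last argument also rules out continuing Eq. (3) to large negative $N$. Jensen's inequality, applied to the coupling and to Eq. (26), gives for all $L\ge1$ and $N\le-1$

$$\frac{\mathbb E\,Z^N(u)}{\mathbb E\,Z^{N/2}(u)Z^{N/2}(-u)}\le\exp\big(C_u|N|^{5/3}\big),$$

whereas the ground state expression would give $\exp(uN^2/4)$.

We note the limits of these results. Equation (5) averages over the values of $\bar F$ selected by the conditioning. It therefore covers the body and the right tail, and complements the treatment of the far-left tail in Ref. [11]. In the body, the decoupling is to be expected from Refs. [8–10]; the new content is its range and its breakdown. Equation (6) does not decide the case where $u$ and $\sigma$ are both small, and we do not expect the exponent $6/7$ in Eq. (24) to be optimal.

In conclusion, we have located the end of the factorization of the joint free energy distribution, for both free and fixed initial conditions. In the original units, it lies at an excess free energy of order

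$$T(L/L_c)^{1/2}=(cU_0^2L/T^3)^{1/2}.$$

This is well inside the cubic tail, which extends from the scale $L^{1/3}$ to the scale $L$, so the leading form of the longitudinal distribution gives no sign of the transition. Below this scale, the conditioning leaves the disorder near the endpoint unchanged and the profile is Brownian. On it, large free energy differences are suppressed relative to the stationary Gaussian law. Finding the law of $F'$ on the threshold scale remains an open problem.

---

[1] T. Halpin-Healy and Y.-C. Zhang, Phys. Rep. **254**, 215 (1995).

[2] G. Amir, I. Corwin, and J. Quastel, Commun. Pure Appl. Math. **64**, 466 (2011).

[3] I. V. Kolokolov and S. E. Korshunov, Phys. Rev. B **75**, 140201 (2007).

[4] I. Corwin and P. Ghosal, *Lower tail of the KPZ equation*, arXiv:1802.03273.

[5] I. Corwin and P. Ghosal, *KPZ equation tails for general initial data*, arXiv:1810.07129.

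[6] C. Charlier, T. Claeys, and G. Ruzza, *Uniform tail asymptotics for Airy kernel determinant solutions to KdV and for the narrow wedge solution to KPZ*, arXiv:2111.14569.

[7] D. A. Huse, C. L. Henley, and D. S. Fisher, Phys. Rev. Lett. **55**, 2924 (1985).

[8] S. Das and W. Zhu, *Localization of the continuum directed random polymer*, arXiv:2203.03607; see the theorem on ergodicity of the KPZ equation.

[9] C. Janjigian, F. Rassoul-Agha, and T. Seppäläinen, *Ergodicity and synchronization of the Kardar–Parisi–Zhang equation*, arXiv:2211.06779.

[10] L. P. R. Pimentel, *Ergodicity of the KPZ fixed point*, ALEA **18**, 963 (2021).

[11] V. S. Dotsenko, L. B. Ioffe, V. B. Geshkenbein, S. E. Korshunov, and G. Blatter, *Joint free energy distribution in the random directed polymer problem*, arXiv:0705.0220.

[12] S. Prolhac and H. Spohn, *Two-point generating function of the free energy for a directed polymer in a random medium*, arXiv:1011.4014.

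[13] S. Ganguly and M. Hegde, *Sharp upper tail estimates and limit shapes for the KPZ equation via the tangent method*, arXiv:2208.08922.

[14] Z. Liu and R. Zhang, *An upper tail field of the KPZ fixed point* (2025).

[15] Y. Lin and L.-C. Tsai, *Short time large deviations of the KPZ equation*, arXiv:2009.10787.

[16] C. M. Newman, *A surface view of first-passage percolation*, in Proceedings of the International Congress of Mathematicians, Zürich 1994 (Birkhäuser, 1995).

[17] E. Cator and L. P. R. Pimentel, Stoch. Process. Appl. **125**, 538 (2015).

[18] T. Alberts, K. Khanin, and J. Quastel, arXiv:1202.4403; T. Alberts, C. Janjigian, F. Rassoul-Agha, and T. Seppäläinen, arXiv:2208.11255.

[19] J. Quastel, A. Ramírez, and B. Virág, *KPZ fluctuations in the planar stochastic heat equation*, arXiv:2210.13607.

[20] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); for the KPZ equation, see I. Corwin and J. Quastel, Ann. Probab. **41**, 1243 (2013).

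[21] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
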